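\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\bx}{\bs{x}}
\newcommand{\by}{\bs{y}}
\newcommand{\bA}{\bs{A}}
\newcommand{\bJ}{\bs{J}}
\newcommand{\bU}{\bs{U}}
\newcommand{\bV}{\bs{V}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\mmse}{\mathrm{mmse}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\op}{o_{\mathrm{p}}(1)}

\begin{document}
\title{Continued-Fraction AMP Is Optimal in Every Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Convolutional approximate message-passing (AMP) and memory AMP reconstruct a
signal from ill-conditioned measurements using only products with the sensing
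matrix and its transpose. This paper determines the smallest mean-square error
that any such algorithm can reach in a given number of iterations, for
orthogonally invariant sensing matrices. The answer is a scalar recursion: the
Stieltjes continued fraction of the eigenvalue distribution, with the message
precision from $j$ iterations earlier inserted at level $j$. The converse
allows unlimited computation and a sublinear number of products per iteration.
An explicit algorithm---called continued-fraction AMP---attains the bound in
all iterations, needs no damping, and converges for every condition number.
The optimal convergence rate is also derived. It is strictly slower than that
of orthogonal/vector AMP.
\end{abstract}

\section{Introduction}
\subsection{Motivation \& Contributions}
Consider the recovery of a signal vector $\bx\in\mathbb{R}^{N}$ with
independent and identically distributed (i.i.d.) elements from
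\begin{equation}\label{model}
\by=\bA\bx+\bs{w},\qquad \bs{w}\sim\mathcal{N}(\bs{0},\bs{I}_{M}).
\end{equation}
The noise level in (\ref{model}) is absorbed into the sensing matrix
$\bA\in\mathbb{R}^{M\times N}$. We work in the large system limit
$M/N\to\delta\in(0,\infty)$.

Approximate message-passing (AMP)~\cite{Donoho09,Bayati11} multiplies once by
$\bA$ and once by the matched filter (MF) $\bA^{\T}$ in each iteration, but it
is designed for i.i.d.\ matrices. Orthogonal/vector AMP
(OAMP/VAMP)~\cite{Ma17,Rangan19,Takeuchi20} covers all right-orthogonally
invariant matrices. Its price is a linear minimum mean-square error (LMMSE)
filter, which requires a matrix inversion or a singular-value decomposition.

Long-memory message-passing~\cite{Takeuchi19} was introduced to recover the
convergence of OAMP/VAMP with the MF alone. Takeuchi's Bayes-optimal
convolutional AMP (CAMP)~\cite{Takeuchi21} has the desired fixed point (FP),
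but its state evolution (SE) becomes unstable for high condition numbers.
Memory AMP (MAMP)~\cite{Liu22} converges to the FP for every condition number.
Each of these is one design among infinitely many. What is the smallest
mean-square error (MSE) that \emph{any} MF-based algorithm can have after $t$
iterations, and which algorithm attains it?

This paper answers both questions. Let $\mmse(\gamma)$ be the minimum MSE of
one signal element in a scalar Gaussian channel with signal-to-noise ratio
(SNR) $\gamma$. The optimal MSE after $t$ iterations is $\mmse(\gamma_{t})$,
where $\gamma_{0}=0$ and
\begin{equation}\label{SE}
\gamma_{t}=
\cfrac{a_{0}^{2}}{1+\cfrac{b_{1}^{2}}{\tau_{t-1}+
\cfrac{a_{1}^{2}}{1+\cfrac{b_{2}^{2}}{\tau_{t-2}+\cdots+
\cfrac{a_{t-1}^{2}}{1+b_{t}^{2}/\tau_{0}}}}}},
\qquad
\tau_{t}=\frac{1}{\mmse(\gamma_{t})}-\gamma_{t}.
\end{equation}
The constants $a_{j}^{2}$ and $b_{j}^{2}$ are the Stieltjes
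continued-fraction coefficients of the eigenvalue distribution of
$\bA^{\T}\bA$. The SE of OAMP/VAMP is the infinite fraction with $\tau_{t-1}$
at every level. Thus, the exact cost of giving up the LMMSE filter is that
level $j$ only sees information that is $j$ iterations old.

The contributions are threefold.
\begin{itemize}
\item Theorem~\ref{theorem_SE} shows that an explicit algorithm, called
continued-fraction AMP (CF-AMP), has the SE~(\ref{SE}).
\item Theorem~\ref{theorem_converse} shows that no algorithm does better in any
iteration. The competitors may use arbitrary measurable processing, exact
arithmetic, and $o(N)$ matrix-vector products per iteration.
\item Theorem~\ref{theorem_rate} shows that (\ref{SE}) converges to the FP of
OAMP/VAMP and gives the optimal convergence rate. For non-Gaussian signals and
a stable FP, this rate is strictly slower than that of OAMP/VAMP. Hence the FP
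can be recovered with the MF alone, but the speed cannot.
\end{itemize}

Our measure of complexity is the number of passes over $\bA$, which is fixed
as $N\to\infty$. CF-AMP multiplies $t$ vectors simultaneously in pass~$t$.
The converse also applies to algorithms restricted to one vector per pass. We
do not claim that it is tight under that restriction for a general spectrum.

\subsection{Related Works}
The closest result is due to Celentano, Montanari, and Wu~\cite{Celentano20};
see also \cite{Montanari24}. For i.i.d.\ Gaussian matrices, they proved that
Bayes-optimal AMP is optimal in every iteration among first-order methods with
separable Lipschitz nonlinearities and a fixed number of vectors. For the
linear model, our results give the counterpart for general spectra and a larger
class of algorithms. Dudeja, Liu, and Ma~\cite{Dudeja24} proved optimality of
OAMP in spiked models with orthogonally invariant noise. They permit arbitrary
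functions of the matrix in one iteration, so the cost of the linear filter is
not counted. Low-degree optimality of AMP in the spiked Wigner
model~\cite{Fu26} concerns the limiting MSE.

MF-based algorithms for orthogonally invariant matrices include
\cite{Takeuchi21,Liu22,Fan22,Skuratovs22,LiuMa24,Huang26}. To our knowledge,
none was known to be optimal at a finite iteration for a general spectrum. The
divergence-free message in CF-AMP is that of OAMP/VAMP. Convergence via
sufficient statistics is an idea from \cite{Takeuchi22,LiuSS22}, where
sufficiency is enforced by damping. In CF-AMP it holds automatically.

For Gaussian signals the problem is quadratic, and the optimal average-case
method is given by orthogonal polynomials~\cite{Pedregosa20}. Our converse
draws on two ideas from query complexity: tracking the information gained per
product~\cite{Simchowitz18}, and reducing adaptive queries to block Krylov
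spaces by rotational invariance~\cite{Chewi23}. A non-Gaussian prior breaks
that invariance, since a denoiser creates useful vectors outside the Krylov
space. Lemmas~\ref{lemma_information} and~\ref{lemma_geometry} account for
those vectors exactly.

\section{Continued-Fraction Approximate Message-Passing}
The following assumptions are in force throughout.
\begin{assumption}\label{assumption_x}
The elements of $\bx$ are i.i.d.\ with zero mean and unit variance. The
variables $\bx$, $\bA$, and $\bs{w}$ are independent.
\end{assumption}
\begin{assumption}\label{assumption_A}
In the singular-value decomposition $\bA=\bU\bs{\Sigma}\bV^{\T}$, the matrix
$\bV$ is Haar-distributed and independent of $\bU$, while $\bs{\Sigma}$ is
deterministic with bounded operator norm. The empirical eigenvalue
distribution of $\bJ=\bA^{\T}\bA$ converges to a distribution $\mu$ whose
support is an infinite subset of an interval $[\lambda_{-},\lambda_{+}]$, with
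$\lambda_{-}\geq0$.
\end{assumption}
Independent random singular values are covered by conditioning. We call $\bA$
bi-orthogonally invariant if $\bU$ is Haar-distributed as well.

Let $X$ be a signal element, and let $\theta=\gamma X+\sqrt{\gamma}Z$ with an
independent $Z\sim\mathcal{N}(0,1)$. Define
\begin{equation}
f(\theta;\gamma)=\E[X|\theta],\qquad
\mmse(\gamma)=\E[\mathrm{Var}(X|\theta)],\qquad
\psi(\gamma)=\frac{1}{\mmse(\gamma)}-\gamma.
\end{equation}
The function $\mmse$ is positive and continuous on $[0,\infty)$. It is smooth
for $\gamma>0$, with derivative $-\E[\mathrm{Var}(X|\theta)^{2}]$
\cite{Guo11}. Hence $\psi(0)=1$, and $\psi'\geq0$ by Jensen's inequality.
Equality forces $\partial f/\partial\theta=\mathrm{Var}(X|\theta)$ to be
constant, so $\psi'>0$ unless $X$ is Gaussian.

Let $\{p_{j}\}$ and $\{q_{j}\}$ be the orthonormal polynomials of
$\mu(d\lambda)$ and $\lambda\mu(d\lambda)$, respectively, with positive leading
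coefficients. Expanding each family in the other gives
\begin{equation}\label{recurrence}
p_{j}=a_{j}q_{j}+b_{j}q_{j-1},\qquad
\lambda q_{j}=a_{j}p_{j}+b_{j+1}p_{j+1},
\end{equation}
with $b_{0}=0$, $a_{j}>0$, $b_{j+1}>0$, and
$a_{j}^{2}+b_{j}^{2}\leq\lambda_{+}$. This defines the constants in (\ref{SE}).

For a sequence $c=(c_{0},c_{1},\ldots)$, put
$d_{j}(c)=a_{j}c_{j}+b_{j+1}c_{j+1}$. For
$\tau_{0},\ldots,\tau_{t-1}\geq1$, define
\begin{equation}\label{Q}
Q_{t}(c,c')=\sum_{j=0}^{t-1}d_{j}(c)d_{j}(c')
+\sum_{j=1}^{t}\tau_{t-j}c_{j}c_{j}',\qquad
\Gamma_{t}(\tau_{0},\ldots,\tau_{t-1})=\min_{c_{0}=1}Q_{t}(c,c),
\end{equation}
with $\Gamma_{0}=0$. Minimizing over $c_{t},c_{t-1},\ldots,c_{1}$ in turn shows
that $\Gamma_{t}=g_{t,0}$ and that the minimizer $\{c_{t,j}\}$ is given by
$g_{t,t}=0$, $c_{t,0}=1$, and
\begin{equation}\label{backward}
g_{t,j}=\frac{a_{j}^{2}(\tau_{t-j-1}+g_{t,j+1})}
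{b_{j+1}^{2}+\tau_{t-j-1}+g_{t,j+1}},\qquad
\frac{c_{t,j+1}}{c_{t,j}}=-\frac{a_{j}b_{j+1}}
{b_{j+1}^{2}+\tau_{t-j-1}+g_{t,j+1}}.
\end{equation}
Thus, (\ref{SE}) reads $\gamma_{t}=\Gamma_{t}(\tau_{0},\ldots,\tau_{t-1})$ and
$\tau_{t}=\psi(\gamma_{t})$. The function $\Gamma_{t}$ is continuous,
nondecreasing in each argument, and at most $a_{0}^{2}$. Since
$c_{t+1,t+1}\neq0$, a termwise comparison of $Q_{t+1}$ with $Q_{t}$ shows by
induction that $\gamma_{t}$ is strictly increasing.

Write $d_{t,j}=a_{j}c_{t,j}+b_{j+1}c_{t,j+1}$. For $t=1,2,\ldots$, CF-AMP
computes
\begin{align}
\bs{\theta}_{t}&=\sum_{j=0}^{t-1}d_{t,j}\,q_{j}(\bJ)\bA^{\T}\by
+\sum_{j=1}^{t-1}c_{t,j}\,p_{j}(\bJ)\bs{\rho}_{t-j},\label{theta}\\
\bx_{t}&=f(\bs{\theta}_{t};\gamma_{t}),\qquad
\bs{\rho}_{t}=\frac{\bx_{t}}{\mmse(\gamma_{t})}-\bs{\theta}_{t},\label{rho}
\end{align}
where $f$ acts element-wise. As in CAMP, (\ref{theta}) convolves all earlier
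messages. The taps are now orthogonal polynomials in $\bJ$, and the polynomial
of degree $j$ acts on the message of age $j$. By (\ref{recurrence}), each new
vector in (\ref{theta}) follows from stored vectors by one multiplication by
$\bJ$. Iteration~$t$ therefore needs one pass with $\bA$ and one with
$\bA^{\T}$, each on at most $t$ vectors.

\section{Optimality}
We write $\op$ for a quantity that tends to zero in probability, and
$\bs{u}\simeq\bs{v}$ if $N^{-1}\|\bs{u}-\bs{v}\|^{2}=\op$. We use the standard
conditioning property of Haar matrices~\cite{Rangan19,Takeuchi20}. Suppose that
products of $\bV$ or $\bV^{\T}$ with vectors are revealed one after another,
each vector being determined by the earlier products and by independent data.
Then $\bV$ remains uniformly distributed among the orthogonal matrices
consistent with the revealed products. The same holds jointly for two
independent Haar matrices.

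\subsection{State Evolution}
\begin{theorem}\label{theorem_SE}
Suppose that $f(\cdot;\gamma)$ is Lipschitz-continuous for every $\gamma>0$.
Then, for every $t\geq1$, CF-AMP satisfies
\begin{equation}
N^{-1}\|\bx-\bx_{t}\|^{2}=\mmse(\gamma_{t})+\op.
\end{equation}
\end{theorem}

The Lipschitz condition holds, for example, for bounded and for
Bernoulli-Gaussian signals.

\begin{IEEEproof}
The first-order conditions in (\ref{Q}) state that
\begin{equation}\label{stationary}
Q_{t}(c_{t,\cdot},c')=\gamma_{t}c_{0}'\qquad\text{for every }c'.
\end{equation}
Taking unit sequences for $c'$ and using (\ref{recurrence}), we obtain the
polynomial identity
\begin{equation}
\lambda\sum_{j=0}^{t-1}d_{t,j}q_{j}(\lambda)
+\sum_{j=1}^{t}\tau_{t-j}c_{t,j}p_{j}(\lambda)=\gamma_{t}.
\end{equation}
Define $\bs{h}_{t}=\bs{\theta}_{t}-\gamma_{t}\bx$ and
$\bs{\xi}_{t}=\tau_{t}\bx-\bs{\rho}_{t}$, with $\bs{h}_{0}=\bs{0}$ and
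$\bs{\xi}_{0}=\bx$. The identity turns (\ref{theta}) and (\ref{rho}) into
\begin{equation}\label{error}
\bs{h}_{t}=\sum_{j=0}^{t-1}d_{t,j}q_{j}(\bJ)\bA^{\T}\bs{w}
-\sum_{j=1}^{t}c_{t,j}p_{j}(\bJ)\bs{\xi}_{t-j},\qquad
\bs{\xi}_{t}=\frac{\bx-f(\gamma_{t}\bx+\bs{h}_{t};\gamma_{t})}
{\mmse(\gamma_{t})}+\bs{h}_{t}.
\end{equation}
Set $\bs{\xi}_{-1}=\bs{0}$ and $\tau_{-1}=0$. We prove by induction that
\begin{equation}\label{induction}
\bV^{\T}(\bs{\xi}_{r}-\bs{\xi}_{r-1})\simeq\sqrt{\tau_{r}-\tau_{r-1}}\,\bs{g}_{r},
\qquad
\bs{h}_{r+1}-\bs{h}_{r}\simeq\sqrt{\gamma_{r+1}-\gamma_{r}}\,\bs{z}_{r+1},
\end{equation}
where $\{\bs{g}_{r},\bs{z}_{r+1}\}$ are independent standard Gaussian vectors,
independent of $\bx$ and $\bU^{\T}\bs{w}$. The first relation holds for $r=0$.

Assume the first relation for all $r<t$. We evaluate inner products in the
eigenbasis of $\bJ$. Orthonormality of the polynomials and (\ref{stationary})
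give, for $r\leq t$,
\begin{equation}
N^{-1}\bs{h}_{t}^{\T}\bs{h}_{r}=Q_{r}(c_{r,\cdot},c_{t,\cdot})+\op
=\gamma_{r}+\op.
\end{equation}
Also, $N^{-1}\bs{h}_{t}^{\T}\bs{\xi}_{r}=\op$ for $r<t$, since
$\int p_{j}d\mu=0$ for $j\geq1$. Thus, $\bs{h}_{t}-\bs{h}_{t-1}$ is
asymptotically orthogonal to all earlier increments in (\ref{induction}). These
are asymptotically orthogonal to each other and have positive limiting norms.
(For Gaussian $X$ we have $\bs{\xi}_{r}=\bx$ exactly, and we omit the zero
increments.) Hence the projection of $\bs{h}_{t}-\bs{h}_{t-1}$ onto their span
is $\simeq\bs{0}$. The vector $\bV^{\T}(\bs{h}_{t}-\bs{h}_{t-1})$ is determined
by what has been revealed, so Haar conditioning yields the second relation for
$r=t-1$.

It follows that, up to $\simeq$, the elements of
$(\bx,\bs{h}_{1},\ldots,\bs{h}_{t})$ are i.i.d.\ copies of
$(X,W(\gamma_{1}),\ldots,W(\gamma_{t}))$, with an independent standard Brownian
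motion $W$. This proves the claimed MSE.

It remains to continue the induction. Let $\theta_{r}$, $\rho_{r}$, and
$\xi_{r}$ be the corresponding scalar variables. The variable $\theta_{t}$ is
sufficient for $X$ given $(\theta_{1},\ldots,\theta_{t})$. Since
$\E[\partial f/\partial\theta]=\mmse$, Gaussian integration by parts gives
$\E[\xi_{r}W(\gamma_{s})]=\E[\rho_{r}W(\gamma_{s})]=0$ for all $r,s\leq t$.
For $r\leq t$, sufficiency then gives $\E[\xi_{t}\rho_{r}]=0$. Together with
$\E[\xi_{t}X]=1$, we obtain $\E[\xi_{t}\xi_{r}]=\tau_{r}$. Thus,
$\bs{\xi}_{t}-\bs{\xi}_{t-1}$ is asymptotically orthogonal to all earlier
increments, and its normalized squared norm tends to $\tau_{t}-\tau_{t-1}$.
Haar conditioning yields the first relation for $r=t$.
\end{IEEEproof}

\subsection{Converse}
\begin{definition}
A $t$-pass algorithm with batch size $B$ is given $\by$, $\bs{\Sigma}$, and the
signal distribution. In each of $t$ passes, it first selects $B$ vectors and
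receives their products with $\bA$. It then selects $B$ vectors and receives
their products with $\bA^{\T}$. Finally, it outputs an estimate $\hat{\bx}$.
The selections and the output are arbitrary measurable functions of the data
received so far and of an independent random seed.
\end{definition}

\begin{theorem}\label{theorem_converse}
Let $\bA$ be bi-orthogonally invariant, let $t$ be fixed, and let
$1\leq B=o(N)$. Then every $t$-pass algorithm with batch size $B$ satisfies
\begin{equation}
N^{-1}\|\bx-\hat{\bx}\|^{2}\geq\mmse(\gamma_{t})-\op.
\end{equation}
\end{theorem}

Some condition on $\bU$ is needed, because for $\bU=\bs{I}_{M}$ the LMMSE
filter costs a single pass. However, the law of $(\bx,\bJ,\bA^{\T}\by)$ does
not depend on $\bU$. Therefore, the theorem holds for every $\bU$ if the
algorithm uses only $\bA^{\T}\by$ and products with $\bJ$. This is the form of
the CAMP and MAMP recursions.

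We first enlarge the transcript. Start from $\cR_{0}=\{\bs{0}\}$ and
$\cL_{0}=\spn(\by)$. In pass $s$, define
\begin{align*}
\cR_{s-1}'&=\cR_{s-1}+\spn(\text{vectors submitted to }\bA),\\
\cL_{s}&=\cL_{s-1}+\bA\cR_{s-1}'+\spn(\text{vectors submitted to }\bA^{\T}),\\
\cR_{s}&=\cR_{s-1}'+\bA^{\T}\cL_{s},
\end{align*}
and let $\cR_{t}'$ contain $\cR_{t}$ and $\hat{\bx}$. By padding, we assume that
each selection adds exactly $B$ dimensions. We reveal $\bA$ on all of
$\cR_{s-1}'$ and $\bA^{\T}$ on all of $\cL_{s}$. These spaces have dimension
$\mathcal{O}(B)$. Define
\begin{equation}
E(\cR)=\frac{\mathrm{dist}(\bx,\cR)^{2}}{N},\qquad
\hat{\gamma}_{s}=\sum_{r=1}^{s}
\left(\frac{1}{E(\cR_{r})}-\frac{1}{E(\cR_{r-1}')}\right).
\end{equation}

The linear precision $1/E$ grows both when the algorithm computes a new vector
and when it receives products. The sum $\hat{\gamma}_{s}$ counts only the
latter. The first lemma shows that it acts as the SNR of a scalar Gaussian
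channel.

\begin{lemma}\label{lemma_information}
For fixed $0\leq s\leq t$, $\bar{\gamma}\geq0$, and $c,\epsilon>0$,
\begin{equation}\label{event}
\Pr\left\{\hat{\gamma}_{s}\leq\bar{\gamma},\ E(\cR_{s})\geq c,\
E(\cR_{s}')\leq\mmse(\bar{\gamma})-\epsilon\right\}\to0.
\end{equation}
\end{lemma}
\begin{IEEEproof}
We simulate the transcript from a Gaussian channel and $o(N)$ nats of further
information.

\emph{Step 1 (Symmetry).}
Put $\eta=B/N$ and $\bx'=\bx+\eta\bs{g}$, with an independent standard Gaussian
vector $\bs{g}$. For large $N$, we may write $\by=\bA\bx'+\bs{w}'$, where
$\bs{w}'\sim\mathcal{N}(\bs{0},\bs{I}_{M}-\eta^{2}\bA\bA^{\T})$ given
$(\bA,\bx,\bs{g})$. Thus, $\bx\to\bx'\to(\bA,\by)$ is a Markov chain. Let $E'$
be defined as $E$, with $\bx'$ in place of $\bx$. Then $E'=E+\op$ uniformly over
subspaces.

For orthogonal $\bs{O}$, the law of $(\bA\bs{O}^{\T},\by)$ given $\bx'=\bs{v}$
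equals that of $(\bA,\by)$ given $\bx'=\bs{O}\bs{v}$. Let $\cR$ be the span of
all vectors submitted to $\bA$ or received from $\bA^{\T}$ so far, including
the current submission. If $\bs{O}$ fixes $\cR$ pointwise, replacing $\bA$ by
$\bA\bs{O}^{\T}$ leaves the transcript unchanged. For such $\bs{O}$, the
symmetry therefore persists given the transcript. This has two consequences.
\begin{enumerate}
\item[(a)] The conditional laws of $\by$ and of the next products with $\bA$
depend on $\bx'$ only through $\|\bx'\|$ and the projection of $\bx'$ onto
$\cR$. The same is true for the Gram matrix of $\bx'$, a basis of $\cR$, and
the next products with $\bA^{\T}$.
\item[(b)] Given that Gram matrix, the products with $\bA^{\T}$ are uniformly
distributed on an orbit of the group $H$ of orthogonal matrices fixing $\cR$
pointwise and fixing $\bx'$.
\end{enumerate}

\emph{Step 2 (Simulation).}
Fix $\zeta>0$ such that $\gamma'=\bar{\gamma}+(s+1)\zeta$ satisfies
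$\mmse(\gamma')>\mmse(\bar{\gamma})-\epsilon/4$. The simulator observes
$\|\bx'\|$ and the path $\bs{Y}(u)=u\bx'+\bs{W}(u)$ for $0\leq u\leq\gamma'$,
where $\bs{W}$ is an independent standard Brownian motion in $\mathbb{R}^{N}$.
It may also request inner products of $\bx'$ with vectors of its choice. It
runs the algorithm and requests the inner products with all vectors submitted
to $\bA$. By (a), it can then draw $\by$, the products with $\bA$, and the Gram
matrix for the next $n$ products with $\bA^{\T}$ from their true laws.

This Gram matrix determines the values $E_{\mathrm{old}}'$ and
$E_{\mathrm{new}}'$ before and after the $n$ products are adjoined. The
simulator takes the next unused increment of $\bs{Y}$ of length
\begin{equation}
\Delta=1/E_{\mathrm{new}}'-1/E_{\mathrm{old}}'+\zeta,
\end{equation}
together with $n$ fresh standard Gaussian vectors. Let $\mathcal{W}$ be the
span of their projections onto $\cR^{\perp}$. The simulator requests the inner
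products of $\bx'$ with a basis of $\mathcal{W}$. It gives up if
$E_{\mathrm{new}}'<c/2$, if the path is exhausted, or if
$E'(\cR+\mathcal{W})>E_{\mathrm{new}}'$. When the first two do not occur, the
third has vanishing probability. Indeed, the increment of $\bs{Y}$ alone reduces
$E'$ to
\begin{equation}
(1/E_{\mathrm{old}}'+\Delta)^{-1}+\op=(1/E_{\mathrm{new}}'+\zeta)^{-1}+\op.
\end{equation}

If it has not given up, the simulator picks an orthonormal basis
$\bs{u}_{0},\ldots,\bs{u}_{n}$ of $\mathcal{W}$ in which
$\bs{u}_{1},\ldots,\bs{u}_{n}$ are orthogonal to $\bx'$. For a suitable angle
$\phi$, the projection of $\bx'$ onto
$\bs{u}_{0}\cos\phi+\bs{u}_{1}\sin\phi$ has squared norm
$N(E_{\mathrm{old}}'-E_{\mathrm{new}}')$. From this vector,
$\bs{u}_{2},\ldots,\bs{u}_{n}$, and $\cR$, the simulator forms $n$ vectors with
the prescribed Gram matrix. All coefficients can be chosen as functions of
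inner products, so the construction commutes with $H$. Its random input has an
$H$-invariant law, and giving up is an $H$-invariant event. Hence the output is
uniform on the orbit, as (b) requires.

If the simulator gives up, it outputs zero, and we complete the transcript from
its true conditional law. Otherwise, it outputs the projection $\tilde{\bx}$ of
$\bx'$ onto $\cR_{s}'$. The pair consisting of $\bx$ and the transcript has its
true law. On the event in (\ref{event}), the increments used have total length
at most $\bar{\gamma}+s\zeta+\op$. Hence on that event, except with vanishing
probability, the simulator does not give up and
\begin{equation}\label{too_good}
N^{-1}\|\bx-\tilde{\bx}\|^{2}\leq\mmse(\gamma')-\epsilon/2.
\end{equation}

\emph{Step 3 (Information in the requests).}
We may assume that the requests consist of a deterministic number
$d=\mathcal{O}(B)$ of orthonormal vectors. Let $D$ consist of $\|\bx'\|^{2}$ and
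the $d$ answers, and let $S$ collect the independent random seeds. Given
$(\bx,\bs{Y},S)$, the vector $\bx'$ is Gaussian with covariance
$v\bs{I}_{N}$, where $v^{-1}=\eta^{-2}+\gamma'$.

By the chain rule, the conditional density of $D$ at any point equals the
density for the non-adaptive requests determined by that point. A noncentral
chi-square density with at least two degrees of freedom is at most $1/2$. Thus,
the conditional density of $D$ is at most $(2\pi v)^{-d/2}(2v)^{-1}$. The sum of
the squared answers is at most $\|\bx'\|^{2}$, which has mean at most $2N$.
The Gaussian and exponential maximum-entropy bounds now give
\begin{equation}
I(\bx;D|\bs{Y},S)\leq\frac{d}{2}\ln\frac{2eN}{dv}+\ln\frac{eN}{v}=o(N).
\end{equation}

\emph{Step 4 (Change of measure).}
Consider the reference law in which $D$ is redrawn given $(\bs{Y},S)$,
independently of $(\bx,\bs{g})$. Under it, $\tilde{\bx}$ is independent of $\bx$
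given $(\bs{Y},\bs{g})$. The pair $(\bs{Y},\bs{g})$ is equivalent to $N$
independent scalar channels with SNR $\gamma'$. For that scalar channel, put
\begin{equation}
\varphi_{u}(\theta)=\inf_{r\in\mathbb{R}}
\E\left[\left.u^{-1}\bigl(1-e^{-u(X-r)^{2}}\bigr)\right|\theta\right].
\end{equation}
As $u\downarrow0$, $\varphi_{u}(\theta)$ increases to $\mathrm{Var}(X|\theta)$,
because near-minimizers stay bounded and Fatou's lemma applies. Choose $u$ with
$\E[\varphi_{u}]\geq\mmse(\gamma')-\epsilon/4$. Under the reference law,
$\E[e^{-u\|\bx-\tilde{\bx}\|^{2}}]\leq(1-u\E[\varphi_{u}])^{N}$, so
(\ref{too_good}) has probability at most $e^{-u\epsilon N/4}$. The
data-processing inequality bounds its true probability by
$\{I(\bx;D|\bs{Y},S)+\ln2\}/(u\epsilon N/4)$, which tends to zero.
\end{IEEEproof}

The second lemma shows that, whatever the algorithm computes, its new vectors
enter the geometry as independent Gaussian observations of $\bx$.

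\begin{lemma}\label{lemma_geometry}
There are random numbers $1=\hat{\tau}_{-1}\leq\hat{\tau}_{0}\leq\cdots\leq
\hat{\tau}_{t}$ such that, with
$\hat{\Gamma}_{s}=\Gamma_{s}(\hat{\tau}_{0},\ldots,\hat{\tau}_{s-1})$,
\begin{equation}\label{geometry}
\frac{1}{E(\cR_{s})}=(1+\op)(\hat{\tau}_{s-1}+\hat{\Gamma}_{s}),\qquad
\frac{1}{E(\cR_{s}')}=(1+\op)(\hat{\tau}_{s}+\hat{\Gamma}_{s}).
\end{equation}
The first relation holds on the event $\bx\notin\cR_{s-1}'$ (always for $s=0$),
and the second on the event $\bx\notin\cR_{s}'$.
\end{lemma}
\begin{IEEEproof}
Along with the transcript, we reveal $\bx$, $\bU^{\T}\bs{w}$, the action of
$\bV^{\T}$ on the sum of $\spn(\bx)$ and the current space $\cR$, and the action
of $\bU^{\T}$ on the current space $\cL$. Haar conditioning applies at each step.

Suppose that $\bx\notin\cR_{r}'$. The orthogonal complement of
$\cR_{r}+\spn(\bx)$ in $\cR_{r}'+\spn(\bx)$ has dimension $B$. The matrix
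$\bV^{\T}$ maps an orthonormal basis of it to a uniformly random frame in the
unexplored subspace. Multiply this frame by the square root of an independent
Wishart matrix, and add independent Gaussian components in the explored
subspace. This produces $\bs{G}_{r}\in\mathbb{R}^{N\times B}$ such that
$\bV^{\T}\bs{G}_{r}$ is standard Gaussian and independent of the past. Its
columns lie in $\cR_{r}'+\spn(\bx)$ and are linearly independent modulo
$\cR_{r}+\spn(\bx)$. Hence, for some random $\bs{k}_{r}\in\mathbb{R}^{B}$,
\begin{equation}
\cR_{r}'=\cR_{r}+\spn(\bs{G}_{r}+\bx\bs{k}_{r}^{\T}).
\end{equation}
If $\bx\in\cR_{r}'$, we draw $\bs{G}_{r}$ independently and set
$\bs{k}_{r}=\bs{0}$. Likewise, the vectors submitted to $\bA^{\T}$ in pass $r$
can be replaced by the columns of a matrix $\bs{F}_{r}$ such that
$\bU^{\T}\bs{F}_{r}$ is standard Gaussian and independent of the past.
Consequently, $\cR_{s}$ is spanned by the columns of
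\begin{equation}\label{generators}
\bJ^{j}\bA^{\T}\by\ \ (j<s),\qquad
\bJ^{j}(\bs{G}_{r}+\bx\bs{k}_{r}^{\T})\ \ (0\leq r<s,\ j\leq s-r),\qquad
\bJ^{j}\bA^{\T}\bs{F}_{r}\ \ (1\leq r\leq s,\ j\leq s-r).
\end{equation}
We define $\hat{\tau}_{s}=1+\sum_{r\leq s}\|\bs{k}_{r}\|^{2}$.

Consider the columns of $\bJ^{j}\bx$, $\bJ^{j}\bA^{\T}\bs{w}$,
$\bJ^{j}\bs{G}_{r}$, and $\bJ^{j}\bA^{\T}\bs{F}_{r}$ for $j\leq t$, divided by
$\sqrt{N}$. In the eigenbasis, they are deterministic bounded matrices applied
to $\mathcal{O}(B)$ independent Gaussian vectors, up to a factor $1+\op$ for
$\bx$. Associate a separate copy of $L^{2}(\mu)$ with each Gaussian vector.
Represent the columns by $\lambda^{j}$ in the copies for $\bx$ and
$\bs{G}_{r}$, and by $\lambda^{j+1/2}$ in those for $\bs{w}$ and $\bs{F}_{r}$.

Since $B=o(N)$, the Hanson--Wright inequality and a net
argument~\cite{Vershynin18} show that the Gram matrices of the columns and of
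their representatives differ by $\op$ in operator norm. The latter is block
diagonal. Its blocks are two fixed moment matrices, which are nonsingular
because $\mu$ has infinite support. The representation therefore preserves all
distances in the span up to a common bound $1+\op$ on the distortion, whatever
the values of $\{\bs{k}_{r}\}$.

In the representing space, we use
\begin{equation}
\mathrm{dist}(\bx,\cR_{s})^{-2}
=\min\{\|h\|^{2}:h\perp\cR_{s},\ \langle h,\bx\rangle=1\}.
\end{equation}
Write the $\bx$-component of $h$ as $\sum_{j}c_{j}p_{j}$, so that $c_{0}=1$.
By (\ref{recurrence}), orthogonality to $q_{j}(\bJ)\bA^{\T}\by$ fixes the
coefficient of the $\bs{w}$-component along the unit vector
$\sqrt{\lambda}q_{j}$ to be $-d_{j}(c)$, for $j<s$. Orthogonality to
$p_{j}(\bJ)(\bs{G}_{r}+\bx\bs{k}_{r}^{\T})$ fixes the coefficients of the
$\bs{G}_{r}$-components along $p_{j}$ to be $-c_{j}\bs{k}_{r}$, for $j\leq s-r$.
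All other coefficients can be set to zero. The minimum is thus
\begin{equation}
\min_{c_{0}=1}\left\{\sum_{j\geq0}c_{j}^{2}+\sum_{j<s}d_{j}(c)^{2}
+\sum_{r<s}\|\bs{k}_{r}\|^{2}\sum_{j\leq s-r}c_{j}^{2}\right\}
=\hat{\tau}_{s-1}+\hat{\Gamma}_{s}.
\end{equation}
Passing to $\cR_{s}'$ adds the term $\|\bs{k}_{s}\|^{2}c_{0}^{2}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{theorem_converse}]
Assume inductively that, for all $0\leq r<s$, we have
$\hat{\tau}_{r}\leq\tau_{r}+\op$ and $\Pr\{\bx\in\cR_{r}'\}\to0$. This is vacuous
for $s=0$. By Lemma~\ref{lemma_geometry}, $E(\cR_{s})$ is bounded away from zero
with probability tending to one. The sum $\hat{\gamma}_{s}$ telescopes, and
monotonicity of $\Gamma_{s}$ gives
\begin{equation}
\hat{\gamma}_{s}=\hat{\Gamma}_{s}+\op\leq\gamma_{s}+\op.
\end{equation}
Applying Lemma~\ref{lemma_information} on an arbitrarily fine finite grid of
values $\bar{\gamma}$, we obtain
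\begin{equation}\label{final}
E(\cR_{s}')\geq\mmse(\hat{\gamma}_{s})-\op\geq\mmse(\gamma_{s})-\op.
\end{equation}
In particular, $\Pr\{\bx\in\cR_{s}'\}\to0$. The second relation in
(\ref{geometry}) and the first inequality in (\ref{final}) yield
$\hat{\tau}_{s}\leq\psi(\hat{\gamma}_{s})+\op\leq\tau_{s}+\op$, because $\psi$ is
nondecreasing. This completes the induction. Since $\hat{\bx}\in\cR_{t}'$, the
theorem is (\ref{final}) for $s=t$.
\end{IEEEproof}

\subsection{Convergence Rate}
The SE of OAMP/VAMP~\cite{Rangan19,Takeuchi20} is the iteration
$\gamma\mapsto\Gamma_{\infty}(\psi(\gamma))$, where
\begin{equation}
\Gamma_{\infty}(\tau)=\left(\int\frac{\mu(d\lambda)}{\lambda+\tau}\right)^{-1}-\tau.
\end{equation}
From $\gamma=0$, it converges to its smallest FP $\gamma_{*}$. This is also the
FP equation of Bayes-optimal CAMP~\cite{Takeuchi21}. Put
$\tau_{*}=\psi(\gamma_{*})$, and expand the normalized LMMSE filter as
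\begin{equation}\label{expansion}
h^{*}(\lambda)=\frac{1}{\mmse(\gamma_{*})(\lambda+\tau_{*})}
=\sum_{j\geq0}c_{j}^{*}p_{j}(\lambda),\qquad
\Phi(z)=\psi'(\gamma_{*})\sum_{j\geq1}(c_{j}^{*})^{2}z^{-j}.
\end{equation}
We have $c_{0}^{*}=1$ and
$\Gamma_{\infty}'(\tau_{*})=\sum_{j\geq1}(c_{j}^{*})^{2}$. Thus,
$\beta=\Phi(1)$ is the slope of the OAMP/VAMP iteration at $\gamma_{*}$. When
$\beta<1$, it is the convergence rate of OAMP/VAMP.

\begin{theorem}\label{theorem_rate}
The sequence $\gamma_{t}$ in (\ref{SE}) increases to $\gamma_{*}$. If $X$ is
non-Gaussian and $\beta<1$, then
\begin{equation}
\limsup_{t\to\infty}\{\mmse(\gamma_{t})-\mmse(\gamma_{*})\}^{1/t}
=\varrho\equiv\inf\{z>0:\Phi(z)<1\}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
Let $Q_{\infty}$ be the form (\ref{Q}) with infinitely many terms and a constant
precision $\tau$. For $h=\sum_{j}c_{j}p_{j}$ with $c_{0}=1$, it equals
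$\int(\lambda+\tau)h^{2}d\mu-\tau$. Its minimum is $\Gamma_{\infty}(\tau)$,
attained at $h\propto(\lambda+\tau)^{-1}$. A termwise comparison gives
$\gamma_{t}\leq\gamma_{*}$ by induction.

Let $\tau_{\infty}=\lim\tau_{t}$. Let $g_{j}^{*}$ and $c_{j}^{*}$ denote the
minimum of the tail of $Q_{\infty}$ from level $j$ and the minimizer of
$Q_{\infty}$, respectively, for $\tau=\tau_{\infty}$. They satisfy
(\ref{backward}) with $\tau_{\infty}$ at every level. Subtracting the two
recursions and iterating, we obtain
\begin{equation}\label{gap}
g_{i}^{*}-g_{t,i}=\sum_{j=i+1}^{t}
\frac{c_{j}^{*}c_{t,j}}{c_{i}^{*}c_{t,i}}(\tau_{\infty}-\tau_{t-j})
+\frac{c_{t}^{*}c_{t,t}}{c_{i}^{*}c_{t,i}}g_{t}^{*}.
\end{equation}
All ratios here are positive. We have
$g_{t,j}c_{t,j}^{2}\geq(1+g_{t,j+1})c_{t,j+1}^{2}$ and
$g_{t,j}\leq\lambda_{+}$. Hence
\begin{equation}
(c_{t,j}/c_{t,i})^{2}\leq(1+\lambda_{+})
\{\lambda_{+}/(1+\lambda_{+})\}^{j-i},
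\end{equation}
and the same bound holds for $c^{*}$. Therefore, (\ref{gap}) tends to zero as
$t-i\to\infty$, uniformly in $i$. Taking $i=0$ shows that $\lim\gamma_{t}$ is an
FP. It must equal $\gamma_{*}$, so $\tau_{\infty}=\tau_{*}$ and $c^{*}$ agrees
with (\ref{expansion}).

By (\ref{backward}) and the uniform convergence just proved, there is a sequence
$\epsilon_{n}\to0$ with
\begin{equation}\label{sandwich}
(c_{j}^{*})^{2}\leq c_{j}^{*}c_{t,j}
\leq(c_{j}^{*})^{2}\prod_{n=t-j+1}^{t}(1+\epsilon_{n}).
\end{equation}
Put $u_{t}=\gamma_{*}-\gamma_{t}>0$ and $\psi_{*}'=\psi'(\gamma_{*})>0$. Then
$\tau_{*}-\tau_{n}=(\psi_{*}'+o(1))u_{n}$. Since $\mmse'(\gamma_{*})<0$, it
suffices to find the rate of $u_{t}$, which is given by (\ref{gap}) with $i=0$.

Let $z>z'>\varrho$. Choose $\epsilon>0$ such that $(1+\epsilon)z'\leq z$ and
$(1+\epsilon/\psi_{*}')\Phi(z')\leq1-\epsilon$. Choose $n_{0}$ such that
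$\epsilon_{n}\leq\epsilon$ and
$|\tau_{*}-\tau_{n}-\psi_{*}'u_{n}|\leq\epsilon u_{n}$ for $n\geq n_{0}$. By
(\ref{sandwich}), the terms in (\ref{gap}) with $t-j<n_{0}$, including the last
one, are $\mathcal{O}(z^{t})$. The other terms give
\begin{equation}
u_{t}z^{-t}\leq(1-\epsilon)\max_{n<t}u_{n}z^{-n}+\mathcal{O}(1).
\end{equation}
Thus, $u_{t}=\mathcal{O}(z^{t})$.

Conversely, suppose that $\sum_{t}u_{t}z^{-t}<\infty$. For each small
$\epsilon>0$ and a corresponding $n_{0}$, (\ref{gap}) and (\ref{sandwich}) give
\begin{equation}
u_{t}\geq(\psi_{*}'-\epsilon)\sum_{j=1}^{t-n_{0}}(c_{j}^{*})^{2}u_{t-j}.
\end{equation}
Multiply by $z^{-t}$, sum over $t>n_{0}$, and divide by
$\sum_{n\geq n_{0}}u_{n}z^{-n}$. Letting $\epsilon\to0$ yields $\Phi(z)\leq1$.
Since $\Phi$ is strictly decreasing where it is finite, $z\geq\varrho$.
\end{IEEEproof}

For an interval $I=[l,r]\subset[0,\infty)$, define the effective condition
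number $\kappa_{I}=(r+\tau_{*})/(l+\tau_{*})$ and
$\omega_{I}=(\sqrt{\kappa_{I}}-1)/(\sqrt{\kappa_{I}}+1)$.

\begin{corollary}\label{corollary_rate}
Suppose that $X$ is non-Gaussian and $\beta<1$. For
$I=[\lambda_{-},\lambda_{+}]$,
\begin{equation}
\beta<\varrho\leq\exp\left(-\frac{1-\beta}{1+\sqrt{\kappa_{I}}}\right).
\end{equation}
Moreover, $\varrho\geq\omega_{I'}^{2}$ for every interval $I'$ on which $\mu$
dominates a positive multiple of Lebesgue measure.
\end{corollary}
\begin{IEEEproof}
Since $c_{2}^{*}\neq0$, we have $\Phi(\beta)>\Phi(1)/\beta=1$. Monotone
convergence gives $\Phi(z)>1$ for $z$ slightly above $\beta$, so
$\varrho>\beta$.

For the upper bound, let $R_{k}$ be the Chebyshev polynomial of degree $k$ on
$I$, scaled so that $R_{k}(-\tau_{*})=1$. Then $|R_{k}|\leq2\omega_{I}^{k}$ on
$I$, and $(h^{*}-1)(1-R_{k})$ is a polynomial of degree at most $k$. Thus,
\begin{equation}
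\sum_{j>k}(c_{j}^{*})^{2}\leq\int(h^{*}-1)^{2}R_{k}^{2}d\mu
\leq4\omega_{I}^{2k}\sum_{j\geq1}(c_{j}^{*})^{2}.
\end{equation}
Let $\ell$ take the value $j\geq1$ with probability proportional to
$(c_{j}^{*})^{2}$, and put $\nu=-2\ln\omega_{I}\geq4/\sqrt{\kappa_{I}}$. Then
$\ell-1$ is stochastically dominated by $(\ln4+\mathsf{e})/\nu$, with a standard
exponential variable $\mathsf{e}$. For $u=(1-\beta)/(1+\sqrt{\kappa_{I}})$, we
have $u/\nu\leq1/4$ and
\begin{equation}
\Phi(e^{-u})=\beta\,\E[e^{u\ell}]\leq\frac{\beta e^{u}4^{u/\nu}}{1-u/\nu}
\leq\beta e^{u+4u/\nu}\leq\beta e^{1-\beta}<1.
\end{equation}

Finally, $\Phi(z)<\infty$ with $z<1$ implies that polynomials of degree $k$
approximate $h^{*}$ in $L^{2}(I')$ with squared error $\mathcal{O}(z^{k})$. The
Legendre coefficients of $h^{*}$ on $I'$ have exponential rate exactly
$\omega_{I'}$, which is determined by the pole at $-\tau_{*}$
\cite[Theorem~9.1.1]{Szego75}. Hence $z\geq\omega_{I'}^{2}$.
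\end{IEEEproof}

\section{Examples}
We first take i.i.d.\ Gaussian elements with variance $1/(M\sigma^{2})$, where
$\sigma^{2}$ is the noise variance before normalization. The Marchenko--Pastur
law has the constant coefficients $a_{j}^{2}=1/\sigma^{2}$ and
$b_{j+1}^{2}=1/(\delta\sigma^{2})$. The tail of the fraction~(\ref{SE}) is then
$\gamma_{t-1}$, so
\begin{equation}
\gamma_{t}=\frac{1}{\sigma^{2}+\mmse(\gamma_{t-1})/\delta}.
\end{equation}
This is the SE of Bayes-optimal AMP. Theorem~\ref{theorem_converse} thus
recovers the bound of \cite{Celentano20} for the linear model, without
separability or continuity of the algorithm.

We next take the geometrically spaced singular values of \cite{Takeuchi21},
with condition number $\kappa>1$ and $\delta\leq1$. The distribution $\mu$ has
mass $1-\delta$ at zero and is log-uniform on
$I'=[\lambda_{+}/\kappa^{2},\lambda_{+}]$, where
\begin{equation}
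\lambda_{+}=\frac{2\ln\kappa}{\delta\sigma^{2}(1-\kappa^{-2})}.
\end{equation}
CF-AMP converges to the FP of OAMP/VAMP for every $\kappa$. Under the
assumptions of Corollary~\ref{corollary_rate}, the bound $\tau_{*}\geq1$ gives
\begin{equation}
\omega_{I'}^{2}\leq\varrho\leq
\exp\left(-\frac{1-\beta}{1+\sqrt{1+\lambda_{+}}}\right).
\end{equation}
OAMP/VAMP already needs on the order of $(1-\beta)^{-1}$ iterations per unit of
log-accuracy when $\beta$ is near one. Beyond that factor, the number of passes
per unit of log-accuracy grows at most like $\sqrt{\ln\kappa}$. The instability
of CAMP at moderate $\kappa$ is therefore not a limitation of the MF.

We finally consider the number of arithmetic operations. In general, $t$
iterations of CF-AMP cost $\mathcal{O}(t^{2}MN)$. The order $\mathcal{O}(tMN)$ of
AMP is recovered for the following class, which can match any finite number of
moments of any $\mu$.

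\begin{corollary}
Suppose that $a_{j}=a$ and $b_{j+1}=b$ for all $j\geq L-1$, with $L\geq1$. Then
CF-AMP can be implemented with batch size $L+2$.
\end{corollary}
\begin{IEEEproof}
By (\ref{backward}), the ratio $c_{t,j+1}/c_{t,j}=r_{t-j}$ depends only on
$t-j$ for $j\geq L$. The terms $j\geq L$ of the second sum in (\ref{theta})
therefore add up to $c_{t,L}\bs{v}_{t-L}$, where
\begin{equation}
\bs{v}_{n}=\sum_{i=0}^{n-1}r_{n}r_{n-1}\cdots r_{n-i+1}\,
p_{L+i}(\bJ)\bs{\rho}_{n-i}.
\end{equation}
For $j\geq L$, (\ref{recurrence}) gives
$ab\,p_{j+1}=(\lambda-a^{2}-b^{2})p_{j}-ab\,p_{j-1}$. Hence
\begin{equation}
\bs{v}_{n}=p_{L}(\bJ)\bs{\rho}_{n}+r_{n}\left\{
\frac{\bJ-(a^{2}+b^{2})\bs{I}_{N}}{ab}\bs{v}_{n-1}
-p_{L-1}(\bJ)\bs{\rho}_{n-1}-r_{n-1}\bs{v}_{n-2}\right\},
\end{equation}
where terms with nonpositive indices vanish. Each pass needs one product for
$\bs{v}$, one for the first sum in (\ref{theta}), and one for each of
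$p_{1},\ldots,p_{L}$.
\end{IEEEproof}

\begin{thebibliography}{99}
\bibitem{Donoho09}
D.~L. Donoho, A.~Maleki, and A.~Montanari, ``Message-passing algorithms for
compressed sensing,'' \emph{Proc. Nat. Acad. Sci.}, vol.~106, no.~45, 2009.

\bibitem{Bayati11}
M.~Bayati and A.~Montanari, ``The dynamics of message passing on dense graphs,
with applications to compressed sensing,'' \emph{IEEE Trans. Inf. Theory},
vol.~57, no.~2, 2011.

\bibitem{Ma17}
J.~Ma and L.~Ping, ``Orthogonal AMP,'' \emph{IEEE Access}, vol.~5, 2017.

\bibitem{Rangan19}
S.~Rangan, P.~Schniter, and A.~K. Fletcher, ``Vector approximate message
passing,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~10, 2019.

\bibitem{Takeuchi20}
K.~Takeuchi, ``Rigorous dynamics of expectation-propagation-based signal
recovery from unitarily invariant measurements,'' \emph{IEEE Trans. Inf.
Theory}, vol.~66, no.~1, 2020.

\bibitem{Takeuchi19}
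K.~Takeuchi, ``A unified framework of state evolution for message-passing
algorithms,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2019.

\bibitem{Takeuchi21}
K.~Takeuchi, ``Bayes-optimal convolutional AMP,'' in \emph{Proc. IEEE Int. Symp.
Inf. Theory}, 2021. Long version: \emph{IEEE Trans. Inf. Theory}, vol.~67,
no.~7, 2021.

\bibitem{Liu22}
L.~Liu, S.~Huang, and B.~M. Kurkoski, ``Memory AMP,'' \emph{IEEE Trans. Inf.
Theory}, vol.~68, no.~12, 2022.

\bibitem{Celentano20}
M.~Celentano, A.~Montanari, and Y.~Wu, ``The estimation error of general first
order methods,'' in \emph{Proc. Conf. Learning Theory}, 2020.

\bibitem{Montanari24}
A.~Montanari and Y.~Wu, ``Statistically optimal first-order algorithms: A proof
via orthogonalization,'' \emph{Inf. Inference}, vol.~13, 2024.

\bibitem{Dudeja24}
R.~Dudeja, S.~Liu, and J.~Ma, ``Optimality of approximate message passing for
spiked matrix models with rotationally invariant noise,'' arXiv:2405.18081.

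\bibitem{Fu26}
D.~Fu, C.~Jones, Y.~Sohn, and A.~S. Wein, ``Degree-$o(n)$ optimality of
approximate message passing,'' arXiv:2611.35830.

\bibitem{Fan22}
Z.~Fan, ``Approximate message passing algorithms for rotationally invariant
matrices,'' \emph{Ann. Statist.}, vol.~50, no.~1, 2022.

\bibitem{Skuratovs22}
N.~Skuratovs and M.~E. Davies, ``Compressed sensing with upscaled vector
approximate message passing,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~7,
2022.

\bibitem{LiuMa24}
S.~Liu and J.~Ma, ``Unifying AMP algorithms for rotationally-invariant
models,'' arXiv:2412.01574.

\bibitem{Huang26}
S.~Huang, L.~Liu, and B.~M. Kurkoski, ``Memory AMP: Overflow avoidance,
complexity reduction, and comparative analysis,'' arXiv:2608.08513.

\bibitem{Takeuchi22}
K.~Takeuchi, ``On the convergence of orthogonal/vector AMP: Long-memory
message-passing strategy,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~12,
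2022.

\bibitem{LiuSS22}
L.~Liu, S.~Huang, and B.~M. Kurkoski, ``Sufficient statistic memory approximate
message passing,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2022.

\bibitem{Pedregosa20}
F.~Pedregosa and D.~Scieur, ``Acceleration through spectral density
estimation,'' in \emph{Proc. Int. Conf. Machine Learning}, 2020.

\bibitem{Simchowitz18}
M.~Simchowitz, A.~El~Alaoui, and B.~Recht, ``Tight query complexity lower bounds
for PCA via finite sample deformed Wigner law,'' in \emph{Proc. ACM Symp.
Theory of Computing}, 2018.

\bibitem{Chewi23}
S.~Chewi, J.~de~Dios~Pont, J.~Li, C.~Lu, and S.~Narayanan, ``Query lower bounds
for log-concave sampling,'' in \emph{Proc. IEEE Symp. Foundations of Computer
Science}, 2023.

\bibitem{Guo11}
D.~Guo, Y.~Wu, S.~Shamai, and S.~Verd\'u, ``Estimation in Gaussian noise:
Properties of the minimum mean-square error,'' \emph{IEEE Trans. Inf. Theory},
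vol.~57, no.~4, 2011.

\bibitem{Vershynin18}
R.~Vershynin, \emph{High-Dimensional Probability}. Cambridge Univ. Press, 2018.

\bibitem{Szego75}
G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th~ed. Amer. Math. Soc., 1975.
\end{thebibliography}

\end{document}
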